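\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\MM}{\mathbb M}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\tHH}{\widetilde{\mathbb H}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}

\title{Domains, skew fields and approximation for quantum groups without F{\o}lner's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 16K40, 20G42, 46L54}
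\keywords{Quantum groups, zero-divisors, skew fields, L\"uck approximation}

\begin{document}

\begin{abstract}
To every compact quantum group of Kac type we attach another one whose Hopf algebra is a domain and which realizes all kernel dimensions of the first. This produces a Kac algebra without zero-divisors that embeds into no skew field and has non-zero elements with non-trivial $L^2$-kernel. The zero-divisor and skew field theorems of Kyed and Thom are therefore false without coamenability. Their approximation theorem, on the other hand, is shown to pass to free products.
\end{abstract}

\maketitle

\section{Preliminaries on quantum groups and ranks}\label{sec:pre}

We describe a compact quantum group $\GG$ through its Hopf $*$-algebra $\Pol(\GG)$ and its Haar state $h$, and write $L^2(\GG)$ and $L^\infty(\GG)$ for the GNS space and the von Neumann algebra of $h$. The quantum group is of Kac type when $h$ is a trace. Two standard constructions will be needed. First, a Hopf $*$-subalgebra of $\Pol(\GG)$ is again the Hopf algebra of a compact quantum group, and its Haar state is the restriction of $h$ (see \cite{DK}). Secondly, the algebraic free product $\Pol(\GG_1)*\Pol(\GG_2)$ is the Hopf algebra of a compact quantum group $\GG_1*\GG_2$, whose Haar state is the free product of the two Haar states \cite{Wang}. Both constructions preserve the Kac property.

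\begin{ex}\label{ex:su2}
The algebra $A=\Pol(SU(2))$ is the coordinate ring of $SL_2(\CC)$, and so is a commutative domain. Its only units are the non-zero constants: a regular function without zeros is constant on the cosets of each unipotent one-parameter subgroup, and these subgroups generate $SL_2(\CC)$. We split $A=A_+\oplus A_-$ into even and odd functions, so that $A_+=\Pol(SO(3))$. The entries $a_1,a_2$ of the first column of the fundamental representation are odd and satisfy
\begin{equation}\label{eq:sphere}
a_1^*a_1+a_2^*a_2=a_1a_1^*+a_2a_2^*=1.
\end{equation}
\end{ex}

Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. The \emph{rank} $\rk T$ of $T\in\MM_{m\times n}(M)$ is the value of $\Tr\otimes\tau$ on the left, or equivalently the right, support projection of $T$. Thus $n-\rk T$ is the Murray--von Neumann dimension of $\ker T$. The rank is subadditive, it is additive on block diagonal matrices, and $\rk(ST)\leq\min\{\rk S,\rk T\}$. If $T$ has $m$ rows and $ST=0$, then $\rk S+\rk T\leq m$. The rank does not change under trace preserving inclusions, under left multiplication by an injective operator, or under right multiplication by an operator with dense range.

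For $\GG$ of Kac type, ranks of matrices over $\Pol(\GG)$ are taken in $L^\infty(\GG)$, and $\Lambda(\GG)$ denotes the subgroup of $\RR$ that they generate. By a \emph{tracial representation} of $\GG$ we mean a unital $*$-homomorphism $\pi\colon\Pol(\GG)\to(M,\tau)$.

\begin{defi}\label{def:ap}
A net of tracial representations $\pi_i\colon\Pol(\GG)\to(M_i,\tau_i)$ is called approximating if $\tau_i\circ\pi_i\to h$ pointwise. We say that $\GG$ satisfies L\"uck approximation if $\rk\pi_i(T)\to\rk T$ for every approximating net and every matrix $T$ over $\Pol(\GG)$.
\end{defi}

By \cite[Proposition 4.2]{KT}, a locally injective system of quantum subgroups gives an approximating net. Asymptotic matrix models give others. For any approximating net the norms $\|\pi_i(T)\|$ are bounded, so the spectral measures of $\pi_i(T^*T)$ converge weakly to that of $T^*T$. The portmanteau theorem, applied to the closed set $\{0\}$, then gives
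\begin{equation}\label{eq:lsc}
\liminf_i\rk\pi_i(T)\geq\rk T .
\end{equation}
Only the opposite inequality is ever in question.

Our starting point is the following consequence of F{\o}lner's condition.

\begin{thm}[Kyed--Thom {\cite[Theorems 3.1, 3.4 and 4.3]{KT}}]\label{thm:KT}
Let $\GG$ be coamenable and of Kac type.
\begin{itemize}
\item[(a)] An element of $\Pol(\GG)$ which is not a zero-divisor has trivial kernel on $L^2(\GG)$.
\item[(b)] If $\Pol(\GG)$ is a domain, then it is an Ore domain, and its skew field of fractions embeds into the algebra of operators affiliated with $L^\infty(\GG)$.
\item[(c)] Ranks converge along every locally injective system of quantum subgroups.
\end{itemize}
\end{thm}

In \cite[Remark 3.5]{KT} a quantum Atiyah conjecture is proposed: under an unspecified hypothesis on torsion, $\Pol(\GG)$ should embed into a skew field of affiliated operators. Part (b) suggests the simplest candidate for this hypothesis, namely that $\Pol(\GG)$ be a domain. We show that this candidate fails completely. In Section \ref{sec:dom} we prove that the absence of zero-divisors places no restriction at all on kernel dimensions, and that it does not even guarantee an abstract embedding into a skew field. In Section \ref{sec:app} we prove that (c) survives for free products, and that the general approximation problem is equivalent to its restriction to domains. Section \ref{sec:rank} contains the rank formula used for this.

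\begin{rem}
For groups, the question whether a group algebra without zero-divisors embeds into a skew field was recently answered negatively in positive characteristic by Mghirbi and Douglas \cite{MD}. To our knowledge it is open in characteristic zero, as is the question whether Kaplansky's zero-divisor conjecture implies Linnell's analytic version. Our examples answer the quantum forms of both questions over $\CC$. They have no non-trivial finite dimensional Hopf $*$-subalgebra, since this holds for every domain \cite{DPR}.

They do, however, have torsion in the sense of Meyer \cite{Meyer}; see Remark \ref{rem:torsion}. We therefore do not decide the quantum Atiyah conjecture under Meyer's hypothesis. Nor do we settle L\"uck approximation for all quantum groups of Kac type.
\end{rem}

\section{The rank of a sum of free matrices}\label{sec:rank}

Let $M=M_1*M_2$ be a tracial free product, let $T_k\in\MM_{m\times n}(M_k)$ for $k=1,2$, and put $T=T_1+T_2$. Consider scalar projections $P\in\MM_n(\CC)$ and $Q\in\MM_m(\CC)$ and a scalar matrix $C\in\MM_{m\times n}(\CC)$. Writing $P^\perp=1-P$, $Q^\perp=1-Q$ and
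\[
S_1=Q(T_1-C)P,\qquad S_2=Q(T_2+C)P,
\]
we have $T=S_1+S_2+Q^\perp TP+TP^\perp$. Consequently
\begin{equation}\label{eq:hall}
\rk T\leq \rk S_1+\rk S_2+\rk Q^\perp+\rk P^\perp .
\end{equation}
This inequality makes no use of freeness.

\begin{prop}\label{prop:hall}
There is a choice of $P$, $Q$ and $C$ for which \eqref{eq:hall} is an equality.
\end{prop}

For a row $f=(f_b)\in M^r$ and a matrix $g\in\MM_{r\times n}(M)$ with rows $g_b\in M^n$, we write $f\odot g=\sum_b f_b\otimes g_b$. This is an element of the algebraic tensor product $M\otimes M^n$.

\begin{lem}\label{lem:current}
Let $X=X_1+X_2$, where $X_k\in\MM_{r\times n}(M_k)$. If $e\in\MM_n(M)$ and the row $f\in M^r$ satisfy $Xe=0$ and $fX=0$, then $fX_1\odot e=f\odot X_1e$.
\end{lem}

\begin{proof}
Let $p_0$ be the projection of $L^2(M)$ onto the trace vector. Let $p$ be the projection onto the closed span of the reduced words whose last letter comes from $M_1$. The range of $p$ is invariant under left multiplication by $M_2$. The range of $1-p-p_0$, which is spanned by the reduced words ending in $M_2$, is invariant under left multiplication by $M_1$. So $p$ commutes with $M_2$ and $p+p_0$ commutes with $M_1$. Taking commutators entrywise,
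\[
0=f[p,X]e=-f[p_0,X_1]e,
\]
that is, $fX_1p_0e=fp_0X_1e$. The trace vector is separating, so the map $x\otimes y\mapsto xp_0y$ is injective on $M\otimes M$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hall}]
Let $e\in\MM_n(M)$ be the projection onto $\ker T$, and let $\mathcal E\subseteq M^n$ be the complex span of its rows. Take $P$ to be the smallest scalar projection with $Pe=e$. Then a scalar row $w$ satisfies $we=0$ exactly when $wP=0$. Take $Q$ to be the projection whose row space is
\[
\{w\in\CC^m\mid wT_1e\in\mathcal E\},
\]
and choose a scalar matrix $C$ with $QT_1e=QCe$. Since $T_2e=-T_1e$, we have $S_1e=S_2e=0$. Now form the block matrix
\[
X=\begin{pmatrix}S_1\\ S_2\\ Q^\perp TP\\ P^\perp\end{pmatrix}=X_1+X_2,\qquad
X_1=\begin{pmatrix}S_1\\ 0\\ Q^\perp T_1P\\ P^\perp\end{pmatrix},\quad
X_2=\begin{pmatrix}0\\ S_2\\ Q^\perp T_2P\\ 0\end{pmatrix}.
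\]
We have $Xe=0$, and $\ker X\subseteq\ker T$ because $QTP=S_1+S_2$. Hence $\rk X=\rk T$.

Let $f=(f_1,f_2,f_3,f_4)$ be a row over $M$, divided according to the blocks of $X$, such that $fX=0$. Lemma \ref{lem:current} gives
\[
fX_1\odot e=f_3\odot Q^\perp T_1e .
\]
The left hand side lies in $M\otimes\mathcal E$. By the choice of $Q$, the map $w\mapsto wT_1e$ from the row space of $Q^\perp$ to $M^n/\mathcal E$ is injective. It follows that $f_3Q^\perp=0$, and then that $fX_1\odot e=0$. By the choice of $P$, the latter means that $fX_1P=0$, which reads $f_1S_1=0$. Multiplying the equation $fX=0$ on the right by $P$ and by $P^\perp$, we also get $f_2S_2=0$ and $f_4P^\perp=0$.

Conversely, these four equations imply $fX=0$. So $X$ and $\operatorname{diag}(S_1,S_2,Q^\perp,P^\perp)$ are annihilated by the same rows over $M$. They therefore have the same left support, and the same rank.
\end{proof}

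To apply this to an arbitrary matrix $T$ over $\Pol(\GG_1*\GG_2)$, recall Higman's trick. Elementary row and column operations transform
\[
\begin{pmatrix}X+YZ&0\\0&1\end{pmatrix}\quad\text{into}\quad\begin{pmatrix}X&Y\\-Z&1\end{pmatrix}.
\]
Using this repeatedly to shorten words, we find $l\geq0$ and matrices $T_k$ over $\Pol(\GG_k)$ such that
\begin{equation}\label{eq:lin}
\rk\pi(T)+l=\rk\pi(T_1+T_2)
\end{equation}
for every tracial representation $\pi$ of $\GG_1*\GG_2$. Combined with Proposition \ref{prop:hall}, this yields:

\begin{cor}\label{cor:Lambda}
If $\GG_1$ and $\GG_2$ are of Kac type, then $\Lambda(\GG_1*\GG_2)=\Lambda(\GG_1)+\Lambda(\GG_2)$.
\end{cor}

\begin{rem}
The ideas in this section have clear antecedents. The projection $p$ is a form of the Fredholm module in Linnell's treatment of free groups \cite{Linnell}, which Shlyakhtenko and Skoufranis adapted to free products with a free group \cite{SS}. Compressing a commutator between a kernel and a cokernel is the method of Mai, Speicher and Yin \cite{MSY}. Ranks of matrices in free normal variables were determined by Arizmendi, C\'ebron, Speicher and Yin \cite{ACSY}. What we need from Proposition \ref{prop:hall} is that $P$, $Q$ and $C$ are scalar, whatever $M_1$ and $M_2$ may be.
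\end{rem}

\section{Domains that embed into no skew field}\label{sec:dom}

This section is devoted to the following result.

\begin{thm}\label{thm:dom}
For every compact quantum group $\HH$ of Kac type there is a compact quantum group $\tHH$ of Kac type with the following properties.
\begin{itemize}
\item[(i)] $\Pol(\tHH)$ is a domain, and it is finitely generated if $\Pol(\HH)$ is.
\item[(ii)] For each matrix over $\Pol(\HH)$ there is a matrix over $\Pol(\tHH)$ of the same size and the same rank. Moreover $\Lambda(\tHH)=\Lambda(\HH)$.
\item[(iii)] If $\Pol(\tHH)$ embeds into a skew field, then so does $\Pol(\HH)$.
\end{itemize}
\end{thm}

The idea is to conjugate $\HH$ by the fundamental representation of a free copy of $SU(2)$. Put $H=\Pol(\HH)$ and keep the notation of Example \ref{ex:su2}. Inside $A*H=\Pol(SU(2)*\HH)$, let $D^{(0)}=A_+$. For $n\geq1$, let $D^{(n)}$ be the span of $A_+$ and the words
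\begin{equation}\label{eq:word}
b_0x_1b_1\cdots x_kb_k,\qquad 1\leq k\leq n,\quad x_i\in H,\quad b_0,b_k\in A_-,\quad b_1,\dots,b_{k-1}\in A_+ .
\end{equation}
Then $D^{(n)}D^{(m)}\subseteq D^{(n+m)}$, so $D=\bigcup_nD^{(n)}$ is a unital subalgebra. The spaces $A_+$, $A_-$ and $H$ are subcoalgebras which are stable under the involution and the antipode. Hence $D$ is a Hopf $*$-subalgebra, and we define $\tHH$ by $\Pol(\tHH)=D$.

We shall compare $D$ with the subalgebra $E=A_+*H=\Pol(SO(3)*\HH)$. Counting parities in \eqref{eq:word} gives $A_-EA_-\subseteq D$ and $A_-DA_-\subseteq E$. Define
\[
\theta\colon A*H\longrightarrow\MM_2(A*H),\qquad \theta(x)=(a_ixa_j^*)_{i,j=1}^2 .
\]
By \eqref{eq:sphere} this is conjugation by an isometry. So $\theta$ is an injective, non-unital $*$-homomorphism, and when applied entrywise to matrices it preserves ranks. It also satisfies
\begin{equation}\label{eq:theta}
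\theta(E)\subseteq\MM_2(D),\qquad\theta(D)\subseteq\MM_2(E),\qquad(\Tr\otimes h)\circ\theta=h .
\end{equation}

\begin{lem}\label{lem:domain}
The algebra $D$ is a domain.
\end{lem}

\begin{proof}
Let $H^\circ$ and $A_+^\circ$ be the kernels of the Haar state on $H$ and $A_+$. Put $D_0=A_+$ and
\[
D_n=A_-\otimes H^\circ\otimes(A_+^\circ\otimes H^\circ)^{\otimes(n-1)}\otimes A_-\qquad(n\geq1).
\]
By the normal form for free products, multiplication embeds $\bigoplus_nD_n$ into $A*H$. If some $x_i$ or some interior $b_i$ in the word \eqref{eq:word} is a scalar, then its two neighbours can be merged, and the word lies in $D^{(k-1)}$. Therefore $D^{(n)}=D^{(n-1)}\oplus D_n$.

It is thus enough to show that, for non-zero $\xi\in D_n$ and $\eta\in D_m$, the component of $\xi\eta$ in $D_{n+m}$ is non-zero. If $n=0$ or $m=0$, the product is formed by multiplying an outer tensor factor by a non-zero element of $A_+$. This operation is injective because $A$ is a domain.

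Suppose that $n,m\geq1$. Separate the last tensor factor of $\xi$ and the first of $\eta$:
\[
\xi=\sum_i\xi_i\otimes c_i,\qquad\eta=\sum_jd_j\otimes\eta_j .
\]
Here the $\xi_i$ are linearly independent, so are the $\eta_j$, and $c_i,d_j\in A_-$ are non-zero. The component in question is
\[
\sum_{i,j}\xi_i\otimes\bigl(c_id_j-h(c_id_j)1\bigr)\otimes\eta_j .
\]
If it vanished, $c_1d_1$ would be a constant, and this constant would be non-zero because $A$ is a domain. Then $c_1$ would be an odd unit of $A$, contradicting Example \ref{ex:su2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
(i) In view of Lemma \ref{lem:domain}, only finite generation remains. Let $V\subseteq A_-$ be the span of the coefficients of the fundamental representation, so that $A_-=A_+V=VA_+$. Let $U\subseteq H$ be a finite dimensional generating subspace containing $1$. For $b,b'\in V$ and $x,y\in H$, equation \eqref{eq:sphere} gives
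\[
bxyb'=\sum_j(bxa_j^*)(a_jyb') .
\]
So the algebra generated by the finite dimensional space $VUV$ contains $VHV$. It also contains $VV$, which generates $A_+$, and hence it contains $A_-HA_-$. Since $A_+$ is spanned by products of two odd elements, every word \eqref{eq:word} is a sum of products of elements of $A_-HA_-$. Thus $VUV$ generates $D$.

(ii) The function $a_1$ is non-zero almost everywhere on $SU(2)$, so it acts injectively and with dense range. For a matrix $T$ over $H$, the matrix $a_1Ta_1^*$ over $D$ therefore has the same size and rank as $T$. In particular $\Lambda(\HH)\subseteq\Lambda(\tHH)$.

A matrix of polynomial functions on the connected group $SO(3)$ has constant rank almost everywhere, so $\Lambda(SO(3))=\ZZ$. By \eqref{eq:theta} and Corollary \ref{cor:Lambda},
\[
\Lambda(\tHH)\subseteq\Lambda(SO(3)*\HH)=\Lambda(\HH).
\]

(iii) Suppose that $D$ is contained in a skew field $K$. The idempotent $q=\theta(1)\in\MM_2(K)$ has the non-zero off-diagonal entry $a_1a_2^*$, so it is neither $0$ nor $1$. It therefore has rank one over $K$, and $q\MM_2(K)q$ is a skew field. The map $\theta$ embeds $H$ into it.
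\end{proof}

\begin{cor}\label{cor:main}
There is a compact matrix quantum group $\GG$ of Kac type such that $\Pol(\GG)$ is a domain, embeds into no skew field, and contains a non-zero element whose kernel on $L^2(\GG)$ has dimension $\frac12$. There is another such $\GG$, with $\Pol(\GG)$ a domain, for which some element has a kernel of transcendental dimension.
\end{cor}

\begin{proof}
For the first claim take $\Pol(\HH)=\CC[\ZZ/2]$, with generator $s$. This algebra has zero-divisors, so part (iii) excludes a skew field. The element $a_1(1+s)a_1^*$ has rank $\frac12$.

For the second claim we use Austin's theorem \cite{Austin}: some element of the rational group ring of a finitely generated group $\Gamma$ has a kernel of transcendental dimension. Take $\Pol(\HH)=\CC\Gamma$ and apply part (ii).
\end{proof}

Thus both (a) and the skew field assertion in (b) of Theorem \ref{thm:KT} fail for general quantum groups of Kac type. The next proposition isolates a condition that any correct torsion hypothesis has to imply. An action $\alpha\colon B\to B\otimes\Pol(\GG)$ on a finite dimensional $C^*$-algebra is \emph{ergodic} if $(\id\otimes h)\alpha(b)=\psi(b)1$ for some state $\psi$ and all $b\in B$.

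\begin{prop}\label{prop:torsion}
Let $\GG$ be of Kac type and suppose that it acts ergodically on a finite dimensional $C^*$-algebra $B$ which is not simple. Then $\Pol(\GG)$ contains a non-zero element of rank at most $\frac12$. In particular, if $\GG$ is also coamenable, then $\Pol(\GG)$ has zero-divisors.
\end{prop}

\begin{proof}
Let $\rho\colon B\to\MM_n(\CC)$ be an irreducible representation of the least possible dimension. As $B$ has at least two simple summands, its unit is a sum of at least $2n$ non-zero projections. The state $\psi$ is faithful because $h$ is, so one of these projections $p$ satisfies $0<\psi(p)\leq1/(2n)$.

The projection $(\rho\otimes\id)\alpha(p)\in\MM_n(\Pol(\GG))$ has rank $n\psi(p)\in(0,\frac12]$. Any of its non-zero entries has the required property. The last statement follows from Theorem \ref{thm:KT}(a).
\end{proof}

\begin{rem}\label{rem:torsion}
Let $v$ be the fundamental representation of $SU(2)$. For $\Pol(\HH)=\CC[\ZZ/2]$, the formula
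\[
m\otimes x\longmapsto v_{13}\,(m\otimes\Delta(x))\,v_{13}^*
\]
defines an ergodic action of $\tHH$ on $\MM_2(\CC)\otimes\CC[\ZZ/2]\cong\MM_2(\CC)\oplus\MM_2(\CC)$. This is torsion in Meyer's sense. By Proposition \ref{prop:torsion}, torsion of this kind forces zero-divisors when F{\o}lner's condition holds. Our example shows that in general it does not.

The quantum group $\tHH$ is a variant of the free wreath products of Fima and Pittau \cite{FP}. That idempotent matrices can exist over a ring without zero-divisors is familiar from Bergman's universal constructions \cite{Bergman}.
\end{rem}

\section{Approximation for free products}\label{sec:app}

For groups, L\"uck approximation along arbitrary quotients is known when the limit group is amenable \cite{Elek} or locally indicable \cite{JL}. It is also known for arbitrary limit groups when the quotients are sofic \cite{Jaikin}. The last result rests on integrality, which has no known counterpart for Kac algebras. The following theorem needs no integrality.

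\begin{thm}\label{thm:app}
Among compact quantum groups of Kac type, the following hold.
\begin{itemize}
\item[(i)] Every coamenable quantum group satisfies L\"uck approximation.
\item[(ii)] If $\GG_1$ and $\GG_2$ satisfy L\"uck approximation, then so does $\GG_1*\GG_2$.
\item[(iii)] $\tHH$ satisfies L\"uck approximation if and only if $\HH$ does.
\end{itemize}
\end{thm}

Part (i) is a mild strengthening of Theorem \ref{thm:KT}(c), and it is derived from the same estimate.

\begin{proof}
(i) After padding with zeros we may assume that $T\in\MM_n(\Pol(\GG))$. Let $\varepsilon>0$. We use the relative dimension $\dim_F$ of \cite[Proposition 2.1]{KT}, which is monotone and agrees with the Murray--von Neumann dimension on invariant subspaces.

By \cite[Lemma 4.5]{KT} and F{\o}lner's condition, there are a finite set $F$ of irreducible corepresentations and a finite dimensional space $K_0\subseteq\Pol(\GG)^n$ of rows such that
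\[
K_0T=0,\qquad\dim_FK_0\geq n-\rk T-\varepsilon .
\]
Let $\Xi$ be a matrix whose rows span $K_0$. Then $\rk\Xi$ is the dimension of the closed invariant subspace generated by $K_0$, and so $\rk\Xi\geq\dim_FK_0$.

Let $(\pi_i)$ be an approximating net. The relation $\Xi T=0$ holds in every $\pi_i$. Applying \eqref{eq:lsc} to $\Xi$ gives
\[
\limsup_i\rk\pi_i(T)\leq n-\liminf_i\rk\pi_i(\Xi)\leq\rk T+\varepsilon .
\]
Since $\varepsilon$ was arbitrary, this and \eqref{eq:lsc} for $T$ prove the claim.

(ii) By \eqref{eq:lin} we may assume that $T=T_1+T_2$, with $T_k$ a matrix over $\Pol(\GG_k)$. Choose $P$, $Q$ and $C$ as in Proposition \ref{prop:hall}. They are scalar, so $S_k$ is a matrix over $\Pol(\GG_k)$.

Let $(\pi_i)$ be an approximating net for $\GG_1*\GG_2$. The images of the two factors need not be free, but inequality \eqref{eq:hall} holds regardless:
\[
\rk\pi_i(T)\leq\rk\pi_i(S_1)+\rk\pi_i(S_2)+\rk Q^\perp+\rk P^\perp .
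\]
The restrictions of $(\pi_i)$ to the two factors are approximating nets. By hypothesis, the right hand side therefore converges to
\[
\rk S_1+\rk S_2+\rk Q^\perp+\rk P^\perp=\rk T .
\]
Together with \eqref{eq:lsc} this proves (ii).

(iii) Assume first that $\HH$ satisfies L\"uck approximation. By (i) and (ii), so does $SO(3)*\HH$. Let $\sigma_i\colon D\to(M_i,\tau_i)$ be an approximating net for $\tHH$, and put $q_i=\sigma_i(\theta(1))\in\MM_2(M_i)$. Equation \eqref{eq:sphere} gives $(\Tr\otimes\tau_i)(q_i)=1$. By \eqref{eq:theta}, the maps
\[
\sigma_i'=\sigma_i\circ\theta\colon E\longrightarrow\bigl(q_i\MM_2(M_i)q_i,\ \Tr\otimes\tau_i\bigr)
\]
form an approximating net for $SO(3)*\HH$.

For $d\in D$ we have $\theta(\theta(d))=wdw^*$, where $w$ is the column with the four entries $a_ja_k$. These entries lie in $A_+\subseteq D$, and $w^*w=1$, so $\sigma_i(w)$ is an isometry. For any matrix $T$ over $D$ it follows that
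\[
\rk\sigma_i(T)=\rk\sigma_i'(\theta(T))\longrightarrow\rk\theta(T)=\rk T .
\]

Conversely, assume that $\tHH$ satisfies L\"uck approximation, and let $\pi_i\colon H\to M_i$ be an approximating net. Extend $\pi_i$ to a homomorphism $\widetilde\pi_i\colon A*H\to L^\infty(SU(2))*M_i$. Mixed moments of free elements are universal polynomials in their individual moments, so the restrictions of the $\widetilde\pi_i$ to $D$ form an approximating net. For any matrix $T$ over $H$ we conclude that
\[
\rk\pi_i(T)=\rk\widetilde\pi_i(a_1Ta_1^*)\longrightarrow\rk(a_1Ta_1^*)=\rk T .\qedhere
\]
\end{proof}

\begin{cor}
The conclusion of Theorem \ref{thm:KT}(c) holds for every finite free product of coamenable quantum groups of Kac type, such as $O_2^+*S_4^+$. It also holds for the first quantum group of Corollary \ref{cor:main}. Finally, L\"uck approximation holds for all quantum groups of Kac type as soon as it holds for those whose Hopf algebra is a domain.
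\end{cor}

\end{document}
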